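\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\newcommand{\E}{\mathrm{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\FF}{\mathcal{F}_n}
\newcommand{\Sn}{\mathcal{S}_n}
\newcommand{\CC}{\hat C_{n,\eta,M}}

\title{A short proof of coverage and adaptation for credible sets
from a rescaled Gaussian process prior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sniekers and van der Vaart showed that credible sets from a Gaussian process
prior, scaled by either of two empirical Bayes methods or by a hierarchical
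Bayes method, cover regression functions with a polished tail and have a
diameter that adapts to smoothness. We give a short proof. The errors are
controlled by a single inequality, which follows from the strong law of large
numbers and does not involve the regression function. A deterministic
comparison of two scales then handles all three methods. We also show that, for
the slowest eigenvalue decay admitted in the original statement, the diameter
bound lacks a factor $\sqrt{\log n}$, and we prove the corrected bound.
\end{abstract}

\section{Introduction and main result}
Suppose that an unknown real function $f$ is observed at known points
$x_{1,n},\ldots,x_{n,n}$ of its domain, with standard normal errors:
\[
\vec Y_n=\vec f_n+\vec\e_n,\qquad
\vec f_n=\bigl(f(x_{1,n}),\ldots,f(x_{n,n})\bigr)^T,\qquad
\vec\e_n\sim\mathcal N_n(0,I).
\]
The prior on $f$ is the law of $\sqrt c\,W$, for a scale $c>0$ and a centred
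Gaussian process $W$ with covariance matrix $U_n$ at the design points. With
$\Sigma_{n,c}=I+cU_n$, the posterior at a fixed scale is
\[
\vec f_n\mid\vec Y_n,c\sim\mathcal N_n\bigl(\hat f_{n,c},I-\Sigma_{n,c}^{-1}\bigr),
\qquad \hat f_{n,c}=(I-\Sigma_{n,c}^{-1})\vec Y_n.
\]
Our standing assumption is that the eigenvalues of $U_n$ decay polynomially:
for fixed $m\ge1$ and $0<\underline\delta\le\overline\delta<\infty$,
\begin{equation}\label{eq:eig}
\underline\delta\,nj^{-m}\le\lambda_{j,n}\le\overline\delta\,nj^{-m},
\qquad j=1,\ldots,n.
\end{equation}
Brownian motion on a regular grid is an example, with $m=2$.

Sniekers and van der Vaart \cite{SvdV} study three ways of letting the data
choose the scale within $I_n=[\log n/n,\,n^{m-1}]$. The \emph{likelihood-based}
and \emph{risk-based empirical Bayes} methods use a minimizer $\hat c_n$ over
$I_n$ of, respectively,
\begin{gather}
\log\det\Sigma_{n,c}+\vec Y_n^T\Sigma_{n,c}^{-1}\vec Y_n,\label{eq:lik}\\
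\tr\bigl((I-\Sigma_{n,c}^{-1})^2\bigr)-\tr(\Sigma_{n,c}^{-2})
+\vec Y_n^T\Sigma_{n,c}^{-2}\vec Y_n.\label{eq:risk}
\end{gather}
The \emph{hierarchical Bayes} method gives $c$ the truncated inverse Gamma
density proportional to $c^{-1-\kappa}e^{-\beta/c}$ on $I_n$, where
$\kappa,\beta>0$. We write $\hat c_{1,n}<\hat c_{2,n}$ for the posterior
quantiles of $c$ at fixed levels $0<p_1<p_2<1$.

For $\eta\in(0,1)$, let $r_n(c,\eta)$ be the $\eta$-quantile of the Euclidean
norm of an $\mathcal N_n(0,I-\Sigma_{n,c}^{-1})$ vector. The credible ball at
scale $c$, inflated by a factor $M$, is
$C(c)=\{w:\|\vec w_n-\hat f_{n,c}\|<Mr_n(c,\eta)\}$. The empirical and
hierarchical Bayes credible sets are, respectively,
\begin{equation}\label{eq:sets}
\CC=C(\hat c_n)\qquad\text{and}\qquad
\CC=\bigcup_{\hat c_{1,n}<c<\hat c_{2,n}}C(c).
\end{equation}
Their diameters are measured in the norm $w\mapsto n^{-1/2}\|\vec w_n\|$.

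No confidence set can both cover all functions and adapt its size over a wide
range of smoothness levels \cite{Li89,RvdV}. The following restriction is the
discrete form, used in \cite{SvdV}, of a condition of Szab\'o, van der Vaart
and van Zanten \cite{SzVZ}. It concerns the coordinates
$f_{1,n},\ldots,f_{n,n}$ of $\vec f_n$ in an orthonormal eigenbasis of $U_n$,
numbered as in \eqref{eq:eig}.

\begin{dfn}[Polished tail class]
Fix $L,\rho,J_0\ge1$ and $d>0$. The class $\FF$ consists of the functions $f$
with $\sum_jf_{j,n}^2\le dn$ and
\begin{equation}\label{eq:pt}
\sum_{J\le j\le n}f_{j,n}^2\le L\sum_{J\le j\le\rho J\wedge n}f_{j,n}^2
\qquad\text{for all integers }J\ge J_0.
\end{equation}
\end{dfn}

Smoothness is expressed by membership of a Sobolev ball or a hyperrectangle.
For fixed $\alpha,R>0$, put
\[
\Sn=\Bigl\{f:\ \sum_jj^{2\alpha}f_{j,n}^2\le R^2n
\quad\text{or}\quad\max_jj^{1+2\alpha}f_{j,n}^2\le R^2n\Bigr\}.
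\]

\begin{thm}\label{thm:main}
Under \eqref{eq:eig} the following holds for each of the three methods.
\begin{enumerate}
\item[(i)] There is a constant $M_0$, depending only on
$m,\underline\delta,\overline\delta,L,\rho,d$, such that for all $M\ge M_0$ and
$\eta\in(0,1)$,
\[
\inf_{f\in\FF}P_f\bigl(f\in\CC\bigr)\to1.
\]
\item[(ii)] Let $m>1$. Let $0<\alpha<m/2$, or $0<\alpha<m$ for the risk-based
method. For all $M,R>0$ and $\eta\in(0,1)$ there is a constant $K$ such that
\[
\inf_{f\in\Sn}P_f\bigl(\diam\CC\le Kn^{-\alpha/(1+2\alpha)}\bigr)\to1.
\]
\end{enumerate}
\end{thm}

This is the main result of \cite{SvdV}, Theorem~3 in the arXiv version of April
2015, whose numbering we follow. The statements differ in two respects. First,
$d$ need not be small here. Second, the original asserts (ii) for $m=1$ as
well, where it is false. Proposition~\ref{prop:one} shows that the correct
order in that case is $n^{-\alpha/(1+2\alpha)}\sqrt{\log n}$.

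The proof in \cite{SvdV} approximates the criteria, the loss and the posterior
spread by deterministic functions, uniformly in $c$. This takes increment
bounds and a chaining inequality for five stochastic processes (their
Propositions~10, 15 and~16). The estimator is then located relative to the
point where bias and variance cross, and the hierarchical method needs a
separate concentration theorem for the posterior of $c$. Related coverage
results are obtained in \cite{SzVZ,SK} through the derivative of the marginal
likelihood. For projection, sieve and neural network priors see
\cite{Belitser,RS,Ohn}. These papers concern other procedures, and we know of
no second proof of Theorem~\ref{thm:main}.

Our proof does not approximate the criteria. Each is a penalty minus a weighted
sum of squared observations, and we only use that the penalty dominates the
same weighted sum of squared errors. Coverage follows by comparing the chosen
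scale with its double, and the diameter bound by comparing it with the minimax
scale. A pigeonhole argument shows that the posterior quantiles are enclosed by
two scales for which the same comparisons work.

Several ingredients have a history. Summation by parts against monotone
shrinkage weights goes back to Speckman \cite{Speckman} and Li \cite{Li86}; see
also Kneip \cite{Kneip} on ordered smoothers. That a penalty need only exceed
the noise by a fixed factor is a principle of Birg\'e and Massart \cite{BM}.
Marginal likelihoods of projection priors are compared in pairs by Belitser
\cite{Belitser}. The use of \eqref{eq:pt} through geometric decay of the bias
is the ``good bias'' idea of \cite{SvdV}, which also appears in \cite{RS}, and
the Chebyshev bound on the radius is as in \cite{SzVZ}.

\subsection{Organization of the paper}
Sections~\ref{sec:eb} and~\ref{sec:hb} prove Theorem~\ref{thm:main} for the
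empirical and hierarchical methods, apart from two lemmas on sums, which are
verified in Section~\ref{sec:tech}. Section~\ref{sec:one} corrects the diameter
bound for $m=1$ and is not needed for the theorem. Section~\ref{sec:disc}
contains closing remarks.

\subsection{Notation}
We write $a\lesssim b$ if $a\le Cb$ for a constant $C$ that depends only on
$m,\underline\delta,\overline\delta$, on $L,\rho,d$ when $f\in\FF$, and on
$\alpha,R$ when $f\in\Sn$. If also $b\lesssim a$, we write $a\asymp b$. All
assertions are for $n$ above a threshold that may depend on every fixed
parameter, including $\eta$, but not on $f$, $c$ or the data. We abbreviate
$f_{j,n}$ and $\lambda_{j,n}$ to $f_j$ and $\lambda_j$.

\section{Empirical Bayes}\label{sec:eb}
In the eigenbasis of $U_n$ the data have coordinates $y_j=f_j+Z_j$, where the
$Z_j$ are independent and standard normal. Let $k=1$ for the likelihood-based
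method and $k=2$ for the risk-based method, and put
\[
h_j(c)=\frac{c\lambda_j}{1+c\lambda_j},\qquad
g_j(c)=1-\bigl(1-h_j(c)\bigr)^k.
\]
The posterior mean has coordinates $h_j(c)y_j$. Up to terms free of $c$, the
criteria \eqref{eq:lik} and \eqref{eq:risk} equal
\begin{equation}\label{eq:crit}
\ell(c)=V(c)-\sum_jg_j(c)y_j^2,\qquad
V(c)=\begin{cases}\sum_j\log(1+c\lambda_j)&\text{if }k=1,\\
2\sum_jh_j(c)&\text{if }k=2.\end{cases}
\end{equation}
We also need a bias term, the excess of the penalty $V$ over the mean noise,
and an effective dimension:
\[
B(c)=\sum_j\bigl(1-g_j(c)\bigr)f_j^2,\qquad
D(c)=V(c)-\sum_jg_j(c),\qquad N(c)=(cn)^{1/m}.
\]
The functions $g_j$ and $V$ are increasing, $B$ is nonincreasing, and
$V(4c)\le4V(c)$ by concavity. On $I_n$ we have $(\log n)^{1/m}\le N(c)\le n$.

The next two lemmas are proved in Section~\ref{sec:tech}, by splitting the sums
at $j=N(c)$.

\begin{lem}[Variance]\label{lem:var}
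For $c\in I_n$ we have $D(c)\asymp N(c)$ and
\[
r_n^2(c,\eta)\asymp V(c)\asymp
\begin{cases}N(c)&\text{if }m>1,\\
N(c)\log\bigl(en/N(c)\bigr)&\text{if }m=1.\end{cases}
\]
\end{lem}

\begin{lem}[Bias]\label{lem:bias}
Let $c\in I_n$.
\begin{enumerate}
\item[(i)] If $f\in\FF$, then $B(c)\lesssim B(c)-B(2c)$.
\item[(ii)] If $f\in\Sn$ and $2\alpha<km$, then $B(c)\lesssim nN(c)^{-2\alpha}$.
\end{enumerate}
\end{lem}

The following lemma is all that we need to know about the errors.

\begin{lem}[Noise]\label{lem:noise}
There is a constant $\tau\in(0,\sqrt2]$, with $\tau<1$ if $m>1$, such that the
probability of the event
\[
E_n=\Bigl\{\sum_jg_j(c)Z_j^2\le\tau^2V(c)\text{ for all }c\in I_n\Bigr\}
\]
tends to one. This event does not depend on $f$.
\end{lem}

\begin{proof}
Relabel the coordinates so that $\lambda_1\ge\cdots\ge\lambda_n$. Then
$1\ge g_1\ge\cdots\ge g_n\ge g_{n+1}:=0$ for every $c$. As only the probability
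of $E_n$ matters, we may take $Z_1,\ldots,Z_n$ from a single infinite i.i.d.\
sequence. For $\e>0$ the variable
$T=\sup_{i\ge0}\sum_{j\le i}(Z_j^2-1-\e)$ is nonnegative, and almost surely
finite by the strong law of large numbers. Summation by parts gives, for every
$c$,
\[
\sum_{j=1}^ng_j\,(Z_j^2-1-\e)
=\sum_{i=1}^n(g_i-g_{i+1})\sum_{j\le i}(Z_j^2-1-\e)\le T.
\]
By Lemma~\ref{lem:var}, $\min_{I_n}V\to\infty$. Hence, with probability tending
to one, we have throughout $I_n$ that $T\le\e V$, and therefore
\[
\sum_jg_jZ_j^2\le(1+\e)(V-D)+\e V\le(1+2\e)V-D.
\]
If $m=1$, take $\e=1/2$ and $\tau^2=2$. If $m>1$, Lemma~\ref{lem:var} provides
an $\e\in(0,1)$ with $D\ge3\e V$ on $I_n$, and we take $\tau^2=1-\e$.
\end{proof}

From here on we argue deterministically on $E_n$. The coordinates of
$\hat f_{n,c}-\vec f_n$ are $h_jZ_j-(1-h_j)f_j$, where $h_j^2\le g_j$ and
$(1-h_j)^2\le1-g_j$. Thus, on $E_n$,
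\begin{equation}\label{eq:loss}
\|\hat f_{n,c}-\vec f_n\|^2\le2B(c)+4V(c),\qquad c\in I_n.
\end{equation}
Both terms can be bounded by comparing $c$ with any scale at which the
criterion is not much smaller.

\begin{prop}[Comparison]\label{prop:comp}
Suppose that $E_n$ holds and that $\ell(c)\le\ell(b)+\Delta$, where $b,c\in I_n$
and $\Delta\ge0$. Then
\begin{align}
B(c)-B(b)&\le6V(b)+2\Delta,\label{eq:compB}\\
V(c)&\lesssim B(b)+V(b)+\Delta\qquad\text{if }m>1.\label{eq:compV}
\end{align}
\end{prop}

\begin{proof}
Put $w_j=|g_j(c)-g_j(b)|$. If $c\le b$, then \eqref{eq:compV} is trivial. In
this case $w_j\le g_j(b)$, and \eqref{eq:crit} gives
$\sum_jw_jy_j^2\le V(b)+\Delta$. Since $f_j^2\le2y_j^2+2Z_j^2$,
\[
B(c)-B(b)=\sum_jw_jf_j^2\le2\bigl(V(b)+\Delta\bigr)+4V(b).
\]
If $c>b$, then \eqref{eq:compB} is trivial. In this case $w_j\le g_j(c)$ and
$w_j\le1-g_j(b)$. For $m>1$ we have $y_j^2\le Z_j^2/\tau+f_j^2/(1-\tau)$ by
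convexity, so that \eqref{eq:crit} gives
\[
V(c)-V(b)-\Delta\le\sum_jw_jy_j^2\le\tau V(c)+\frac{B(b)}{1-\tau}.
\]
As $\tau<1$, this yields \eqref{eq:compV}.
\end{proof}

We state the two consequences with some slack in the criterion, so that they
also apply to the hierarchical method.

\subsection{Coverage of the empirical Bayes sets}

\begin{prop}\label{prop:cov}
Suppose that $E_n$ holds, $f\in\FF$ and $c_-\in I_n$. If $4c_-\in I_n$, suppose
in addition that
\begin{equation}\label{eq:nearcov}
\ell(c_-)\le\ell(b)+V(c_-)\qquad\text{for some }b\in[2c_-,4c_-].
\end{equation}
Then $\|\hat f_{n,c}-\vec f_n\|\lesssim r_n(c,\eta)$ for all $c\ge c_-$ in $I_n$.
\end{prop}

\begin{proof}
If $4c_-\notin I_n$, then $N(c_-)\ge n/4$, whence $B(c_-)\le dn\lesssim V(c_-)$.
Otherwise Lemma~\ref{lem:bias}(i) and \eqref{eq:compB} give
\[
B(c_-)\lesssim B(c_-)-B(b)\le6V(4c_-)+2V(c_-)\le26V(c_-).
\]
In both cases $B(c)\lesssim V(c)$ for all $c\ge c_-$, by monotonicity. Now apply
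\eqref{eq:loss} and Lemma~\ref{lem:var}.
\end{proof}

The minimizer $c_-=\hat c_n$ satisfies the hypothesis, with $b=2\hat c_n$. If
$M$ exceeds the constant in the conclusion, then $f\in\CC$ on $E_n$ for every
$f\in\FF$. This proves Theorem~\ref{thm:main}(i) for both empirical Bayes
methods.

\subsection{Diameter of the empirical Bayes sets}
Put $N_*=n^{1/(1+2\alpha)}$ and $c_*=N_*^m/n$. Then $[c_*,2c_*]\subset I_n$ and
$N(c_*)=N_*=nN_*^{-2\alpha}$.

\begin{prop}\label{prop:diam}
Suppose that $E_n$ holds, $m>1$, $2\alpha<km$ and $f\in\Sn$. Let $c_-\le c_+$ be
points of $I_n$ that both satisfy
\begin{equation}\label{eq:neardiam}
\ell(c_\pm)\le\ell(b)+N_*\qquad\text{for some }b\in[c_*,2c_*].
\end{equation}
Then the union of the balls $C(c)$ over $c\in[c_-,c_+]$ has diameter
$\lesssim(1+M)n^{-\alpha/(1+2\alpha)}$.
\end{prop}

\begin{proof}
Lemmas~\ref{lem:var} and~\ref{lem:bias}(ii) give $B(b)+V(b)\lesssim N_*$. Hence
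$B(c_-)\lesssim N_*$ by \eqref{eq:compB} and $V(c_+)\lesssim N_*$ by
\eqref{eq:compV}. By monotonicity $B+V\lesssim N_*$ on $[c_-,c_+]$. In view of
\eqref{eq:loss} and Lemma~\ref{lem:var}, every $w$ in the union satisfies
$\|\vec w_n-\vec f_n\|\lesssim(1+M)\sqrt{N_*}$. Finally,
$\sqrt{N_*/n}=n^{-\alpha/(1+2\alpha)}$.
\end{proof}

The choice $c_-=c_+=\hat c_n$ and $b=c_*$ proves Theorem~\ref{thm:main}(ii) for
both empirical Bayes methods. The condition $2\alpha<km$ gives the two ranges
of $\alpha$.

\section{Hierarchical Bayes}\label{sec:hb}
In this section $k=1$. We find scales $c_-$ and $c_+$ to which the preceding
two propositions apply.

\begin{lem}\label{lem:hb}
For any data there are points $c_-\le\hat c_{1,n}$ and $c_+\ge\hat c_{2,n}$ in
$I_n$ such that every interval $[a,2a]\subset I_n$ contains a point $b$ with
\begin{equation}\label{eq:hb}
\ell(c_\pm)-\ell(b)\le3\log\log n+2\kappa\log\frac b{c_\pm}
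+2\beta\Bigl(\frac1b-\frac1{c_\pm}\Bigr).
\end{equation}
\end{lem}

\begin{proof}
Relative to the measure $dc/c$, the posterior of $c$ has density
$q(c)\propto e^{-\ell(c)/2}c^{-\kappa}e^{-\beta/c}$. The parts of $I_n$ to the
left of $\hat c_{1,n}$ and to the right of $\hat c_{2,n}$ each have measure at
most $m\log n$ and posterior probability at least $p=p_1\wedge(1-p_2)$. They
therefore contain points $c_\pm$ with $q(c_\pm)\ge p/(m\log n)$. The interval
$[a,2a]$ has measure $\log2>1/2$ and posterior probability at most one, so it
contains a point $b$ with $q(b)\le2$. Thus
\[
2\log\frac{q(b)}{q(c_\pm)}\le2\log\frac{2m\log n}p\le3\log\log n,
\]
which is \eqref{eq:hb}.
\end{proof}

\subsection{Coverage of the hierarchical Bayes set}
If $4c_-\in I_n$, take $a=2c_-$ in Lemma~\ref{lem:hb}. For $c_-$ the right side
of \eqref{eq:hb} is then at most $3\log\log n+2\kappa\log4$. Since
$V(c_-)\gtrsim(\log n)^{1/m}$, condition \eqref{eq:nearcov} holds. By
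Proposition~\ref{prop:cov}, on $E_n$ any $f\in\FF$ belongs to every ball in the
nonempty union \eqref{eq:sets}, for the same $M$ as before. This completes the
proof of Theorem~\ref{thm:main}(i).

\subsection{Diameter of the hierarchical Bayes set}\label{sec:hbdiam}
Take $a=c_*$ in Lemma~\ref{lem:hb}. As $b/c_\pm\le n^m$ and
$1/c_*=N_*^{1+2\alpha-m}$, the right side of \eqref{eq:hb} is at most
\[
3\log\log n+2\kappa m\log n+2\beta N_*^{1+2\alpha-m},
\]
which is $o(N_*)$ for $2\alpha<m$. Hence \eqref{eq:neardiam} holds, and
Proposition~\ref{prop:diam} completes the proof of
Theorem~\ref{thm:main}(ii).\qed

\section{On the case $m=1$}\label{sec:one}
Lemma~14 of \cite{SvdV} gives the posterior variance $\sum_jh_j(c)$ the order
$N(c)$. For $m=1$ this misses a logarithmic factor, due to the divergence of
the harmonic series. The factor carries over to the diameter.

\begin{prop}\label{prop:one}
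Let $m=1$ and $2\alpha<k$. Then Theorem~\ref{thm:main}(ii) holds with the rate
$n^{-\alpha/(1+2\alpha)}\sqrt{\log n}$. For $f\in\Sn$ with coordinates
$f_j=R\sqrt n\,j^{-1/2-\alpha}$, the diameter is also bounded below by a
positive multiple of this rate, with probability tending to one.
\end{prop}

\begin{proof}
For each method the scales in \eqref{eq:sets} lie in an interval $[c_-,c_+]$
satisfying \eqref{eq:neardiam}, since the verification of that condition did
not use $m>1$. Put
\[
H(c)=B(c)+D(c)+N_*,\qquad
X(c)=\sum_j\bigl(g_j(c)-g_j(c_*)\bigr)(y_j^2-1-f_j^2).
\]
Then $\ell=H-X$ up to a term free of $c$, and $H\asymp N_*$ on $[c_*,2c_*]$ by
Lemmas~\ref{lem:var} and~\ref{lem:bias}(ii). Because $B$ and $N\asymp D$ are
monotone, $H(u)\lesssim H(c)+H(c_*)\lesssim H(c)$ for all $u$ between $c_*$ and
$c\in I_n$. Next, $ug_j'(u)=kh_j(1-h_j)^k$, the variance of $y_j^2$ is
$2+4f_j^2$, and $\sum_jh_j^2\le2D$ by \eqref{eq:terms} below. It follows that
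$\E\bigl(uX'(u)\bigr)^2\lesssim H(u)$. Writing $X(c)=\int_{c_*}^cX'(u)\,du$, we
obtain
\[
\E\sup_{c\in I_n}\frac{|X(c)|}{H(c)}
\lesssim\int_{I_n}\frac{\E|uX'(u)|}{H(u)}\,\frac{du}u
\lesssim\frac{\log n}{\sqrt{N_*}}\to0.
\]
So $|X|\le H/2$ on $I_n$ with probability tending to one, uniformly over $\Sn$.
On this event \eqref{eq:neardiam} gives $H(c_\pm)\le3H(b)+2N_*\lesssim N_*$, and
hence
\begin{equation}\label{eq:one}
B(c)+N(c)\lesssim N_*,\qquad c\in[c_-,c_+].
\end{equation}
For these $c$ we have $V(c)\lesssim N_*\log n$, and the upper bound follows on
$E_n$ from \eqref{eq:loss} and Lemma~\ref{lem:var}.

For the lower bound, note that the design points are distinct, as $U_n$ is
invertible. Thus every vector in $\mathbb R^n$ is the restriction of a
function. For the given $f$, any $c\in[c_-,c_+]$ and $N=N(c)=o(n)$, inequality
\eqref{eq:one} yields
\[
nN^{-2\alpha}\lesssim\sum_{N<j\le2N}f_j^2\lesssim B(c)\lesssim N_*=nN_*^{-2\alpha}.
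\]
Therefore $N(c)\asymp N_*$, and every ball in \eqref{eq:sets} has
$r_n^2(c,\eta)\asymp N_*\log n$ by Lemma~\ref{lem:var}.
\end{proof}

\section{Discussion}\label{sec:disc}
Both conclusions of Theorem~\ref{thm:main} hold on the event $E_n$, which
involves the errors only. Uniformity in $f$ therefore needs no further
argument. For the hierarchical method we have not assumed that an oracle scale
lies inside $I_n$, as is done in Theorems~25 and~27 of \cite{SvdV}. We have
also obtained coverage by the intersection of the balls in \eqref{eq:sets},
and not only by their union.

The proof exploits that the theorem leaves its constants unspecified. The finer
analysis of \cite{SvdV} gives additional results, such as an oracle inequality
with constant $1+\e$ and the concentration of the posterior of $c$. Those
results, and their examples on two-dimensional domains, lie outside the main
theorem and are not reproved here.

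\section{Technical proofs}\label{sec:tech}
Fix $c\in I_n$ and write $N=N(c)$ and $t_j=c\lambda_j$. By \eqref{eq:eig},
$\underline\delta(N/j)^m\le t_j\le\overline\delta(N/j)^m$.

\subsection{Proof of Lemma~\ref{lem:var}}
Let $v_j$ be the $j$th term of $V(c)$, and let $s^2=\sum_jh_j$. Then
\begin{equation}\label{eq:terms}
h_j\le v_j\le2\log(1+t_j),\qquad \tfrac12h_j^2\le v_j-g_j\le t_j^2.
\end{equation}
For $k=1$ this follows from $h_j+h_j^2/2\le-\log(1-h_j)=v_j\le t_j$ and
$t_j-h_j\le t_j^2$. For $k=2$ we have $v_j=2h_j$ and $v_j-g_j=h_j^2$.

There are at least $N/2$ indices $j\le N$. For these $h_j\gtrsim1$, while
\[
\sum_{j\le N}\log(1+t_j)\le N\int_0^1\log(1+\overline\delta u^{-m})\,du\lesssim N.
\]
So they contribute an amount of exact order $N$ to each of $V(c)$, $s^2$ and
$D(c)$. For $j>N$ we have $t_j\le\overline\delta$, whence
$v_j\asymp h_j\asymp(N/j)^m$, and these indices contribute at most
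$\sum_{j>N}t_j^2\lesssim N$ to $D(c)$. Thus $D(c)\asymp N$ and
\[
V(c)\asymp s^2\asymp N+N^m\sum_{N<j\le n}j^{-m},
\]
which has the stated order.

Finally, $r_n^2(c,\eta)$ is the $\eta$-quantile of $\sum_jh_jZ_j^2$, a variable
with mean $s^2$ and variance at most $2s^2$. By Chebyshev's inequality it falls
outside $[s^2/2,3s^2/2]$ with probability at most
$8/s^2\lesssim(\log n)^{-1/m}$. For large $n$ this interval therefore contains
$r_n^2(c,\eta)$.\qed

\subsection{Proof of Lemma~\ref{lem:bias}}
(i). Put $J=\lceil N\rceil$, so that $J_0\le J\le n$, and
$S=\sum_{j\le\rho J\wedge n}(1-h_j)^kf_j^2$. We have $h_j\gtrsim1$ for
$j\le\rho J$, and $1-h_j(2c)=(1-h_j)/(1+h_j)$. Hence
\[
B(c)-B(2c)=\sum_j\bigl(1-(1+h_j)^{-k}\bigr)(1-h_j)^kf_j^2\gtrsim S.
\]
Since $1-h_j\gtrsim1$ for $j\ge J$, condition \eqref{eq:pt} gives
\[
B(c)\le S+\sum_{J\le j\le n}f_j^2
\le S+L\sum_{J\le j\le\rho J\wedge n}f_j^2\lesssim S.
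\]

(ii). We have $(1-h_j)^k\lesssim1\wedge(j/N)^{km}\le(j/N)^{2\alpha}$, which
settles the Sobolev ball. For the hyperrectangle the first of these bounds
gives, as $0<2\alpha<km$,
\[
B(c)\lesssim nN^{-km}\sum_{j\le N}j^{km-1-2\alpha}+n\sum_{j>N}j^{-1-2\alpha}
\lesssim nN^{-2\alpha}.
\]
This proves the lemma.\qed

\end{document}
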